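\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\F}{\mathcal{F}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cv}{\mathbf{c}}
\newcommand{\MP}{\ensuremath{\mathrm{MP}}}
\newcommand{\AP}{\ensuremath{\mathrm{AP}}}

\title{Short Proofs for False-name-proof Team Hiring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider auctions in which a buyer hires a team of selfish agents, any
of whom may pose as several. Iwasaki, Kempe, Salek, and Yokoo showed that
the best frugality ratio of a false-name-proof mechanism is $\Theta(2^n)$
when each of $n$ agents owns one element of a set system. We give a short,
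self-contained proof of this theorem.

For the lower bound, we repeatedly split one element of a minimum cut and
follow the worse-paid half. The argument uses no threshold bids and no
infinite costs. For the upper bound, we show that their multiplicative
penalty mechanism has frugality ratio at most $2^{n-2}$, which is exactly
optimal for path auctions. We also verify their reserve cost mechanism, for
agents with many elements, by one calculation that covers all deviations.
\end{abstract}

\section{Introduction}

Buyers in electronic markets often need several suppliers at once, and know
neither what the suppliers' work costs nor who is behind each account. The
first difficulty is modeled by auctions for \emph{hiring a team}
\cite{AT,KKT,Talwar}: certain sets of agents are able to complete a task,
and the auctioneer uses bids to select and pay one such set. The standard
example is a \emph{path auction} \cite{NR}, in which the teams are the
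$s$-$t$ paths of a network.

The second difficulty leads to \emph{false-name manipulation} \cite{YSM}.
The owner of a link can describe it as a chain of links with different
owners, and collect a payment for each. Iwasaki, Kempe, Salek, and Yokoo
\cite{IKSY} determined what it costs to remove this incentive. Their main
theorem says that when each agent owns one element, overpayment by a factor
$O(2^n)$ suffices, and overpayment by a factor $\Omega(2^n)$ is necessary on
every class of monopoly-free set systems closed under subdivisions.

\subsection{Our contributions}

Our main contribution is a simpler proof of the lower bound
(Theorem~\ref{thm:lower}), in its full generality. The proof in \cite{IKSY}
selects an extremal pair of feasible sets, gives all other elements infinite
cost, and runs an induction on sums of consecutive entries in a doubly
indexed array of threshold bids. We replace the first two steps with the
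choice of a minimum cut. From the induction we keep only its core: if an
agent splits in two, one half is paid at most half as much. Avoiding
infinite costs also closes a gap in the original argument
(Example~\ref{ex:infinite}).

For the upper bound (Theorem~\ref{thm:upper}), we use the mechanism \MP{} of
\cite{IKSY}, and our proof that it is false-name-proof is essentially
theirs. The bound on its payments is new. The estimate in \cite{IKSY} rests
on a formula that can understate the threshold bids
(Example~\ref{ex:threshold}). We bound the true thresholds in one paragraph
and obtain the ratio $2^{n-2}$, which is optimal for path auctions
(Corollary~\ref{cor:exact}).

Finally, we treat the second mechanism of \cite{IKSY}, called \AP{}
(Theorem~\ref{thm:ap}). The original analysis distinguishes cases according
to how a split changes the winning set, and then deals with false costs. We
bound the profit from an arbitrary deviation directly.

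\subsection{Related Work}

Nisan and Ronen \cite{NR} introduced path auctions to computer science.
Overpayment by truthful mechanisms was then studied by Archer and Tardos
\cite{AT}, Talwar \cite{Talwar}, and Elkind et al.~\cite{ESS}. We use the
benchmark of Karlin et al.~\cite{KKT}; optimal or nearly optimal mechanisms
for it appear in \cite{CEGP,KKT,KSM}. Elkind et al.~\cite{EGG} showed that
four variants of this benchmark lie within a factor $n$ of one another, and
our Lemma~\ref{lem:nu} is an estimate of the same kind. Lowering a winner's
bid to zero, which shrinks the benchmark but not her payment, is a standard
step in the lower bounds of this literature (see, e.g., \cite{ESS,KKT}).

Yokoo et al.~\cite{YSM} proved that false-name-proofness is incompatible
with efficiency in combinatorial auctions, and Du et al.~\cite{DSS} did so
for path auctions. The halving argument is not ours. It is the case $k=0$ of
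the induction in \cite{IKSY}, and the same inequality appears in work on
query incentive networks \cite{ZT} and on reward sharing, where Mazorra and
Della Penna \cite{MD} derive the optimal factor $n/2^{n-1}$ from it. We know
of no proof of the main theorem of \cite{IKSY} other than the authors' own.

\section{Preliminaries}

We work in the model of \cite{IKSY}. A \emph{set system} $(E,\F)$ has a
finite set $E$ of elements and a nonempty family $\F$ of nonempty
\emph{feasible} subsets. All set systems are \emph{monopoly-free}: each
element is avoided by some feasible set. Agent $i$ owns a set $A^i$ of
elements, and these sets partition $E$. Element $e$ has a private cost
$c_e\ge0$, and we write $c(S)=\sum_{e\in S}c_e$, and likewise for other
vectors.

A \emph{mechanism} receives a bid $b_e\ge0$ and an owner's identifier for
each element. It deterministically selects a winning feasible set and a
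payment for each identifier. An agent's \emph{profit} is what her
identifiers receive, less the cost of her winning elements. Mechanisms are
\emph{individually rational}: payments are nonnegative, and winners receive
at least their bids. (In \cite{IKSY}, winners are paid their threshold bids,
which implies this.)

\begin{definition}[\cite{IKSY}]
To \emph{subdivide} an element $e$ is to replace it, in $E$ and in every
feasible set containing it, by new elements $e_1,\dots,e_k$, its
\emph{pieces}. A class $\C$ of set systems is \emph{closed under
subdivisions} if this operation never leads out of $\C$.
\end{definition}

Thus a feasible set contains either all pieces of $e$ or none. An agent may
bid falsely, may subdivide her elements and attribute the pieces to invented
owners (\emph{self-division}), and may spread her elements over several
identifiers (\emph{identifier splitting}). A mechanism for $\C$ is
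\emph{false-name-proof} if, whatever the others report, no combination of
these moves earns her more than an honest report.

We will use repeatedly that
\begin{equation}\label{eq:k}
  k\cdot 2^{1-k}\le 1 \qquad\text{for all integers } k\ge1 .
\end{equation}

\subsection{Frugality}

\begin{definition}[\cite{KKT}]\label{def:nu}
Given costs $\cv$, let $S$ be the lexicographically first cheapest feasible
set. The benchmark $\nu(\cv)$ is the minimum of $x(S)$ over all vectors
$(x_e)_{e\in S}$ such that
\begin{enumerate}
\item[(i)] $x_e\ge c_e$ for all $e\in S$;
\item[(ii)] $x(S\setminus T)\le c(T\setminus S)$ for all $T\in\F$;
\item[(iii)] for each $e\in S$, some $T_e\in\F$ avoiding $e$ satisfies (ii)
with equality.
\end{enumerate}
The \emph{frugality ratio} of a mechanism $\M$ on $(E,\F)$ is the least
$\phi$ such that its total payment satisfies $p_\M(\cv)\le\phi\cdot\nu(\cv)$
for all $\cv$, or $\infty$ if there is no such $\phi$.
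\end{definition}

Such vectors $x$ exist: any maximizer of $x(S)$ subject to (i) and (ii)
satisfies (iii). We will only need to compare $\nu$ with the cost of
avoiding a single element,
\[
  \lambda(\cv)\;=\;\max_{e\in E}\ \min_{T\in\F:\,e\notin T} c(T).
\]
The first inequality below is also used in \cite{IKSY}.

\begin{lemma}\label{lem:nu}
With $S$ as in Definition~\ref{def:nu},
$\;\lambda(\cv)\le\nu(\cv)\le|S|\cdot\lambda(\cv)$.
\end{lemma}

\begin{proof}
Let $x$ attain $\nu(\cv)$. An element $e\notin S$ is avoided by $S$, and
$c(S)\le x(S)$. An element $e\in S$ is avoided by $T_e$, and
$c(T_e)\le c(T_e\setminus S)+x(T_e\cap S)=x(S)$. This gives the first
inequality. For the second, let $T$ be a cheapest feasible set avoiding
$e\in S$. Then $x_e\le x(S\setminus T)\le c(T)\le\lambda(\cv)$.
\end{proof}

\section{A Multiplicative Penalty Mechanism}

In this section each agent owns one element, with which we identify her.
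Theorems~\ref{thm:upper} and~\ref{thm:lower} together form the main theorem
of \cite{IKSY}.

\subsection{The Mechanism \MP}

The mechanism \MP{} selects a feasible set $S^*$ minimizing
$W(S)=2^{|S|-1}\,b(S)$, and pays each winner her threshold bid. To compute
the thresholds, let
\[
  B_e=\min_{T\in\F:\,e\notin T}W(T),
  \qquad
  \tau_e=\max_{S\in\F:\,e\in S}
     \Bigl(2^{1-|S|}B_e-b(S\setminus\{e\})\Bigr).
\]
Neither quantity depends on $b_e$. Comparing $W(S)$ with $B_e$ shows that
$e$ wins if $b_e<\tau_e$ and loses if $b_e>\tau_e$. So each winner is paid
$\tau_e$, and losers are paid nothing.

\begin{example}\label{ex:threshold}
The formula for the threshold in \cite{IKSY} takes $S=S^*$ instead of
maximizing over $S$. The two can differ. Let the feasible sets be
$\{e,f,g\}$, $\{e,h\}$, and $\{t\}$, with $b_f=b_g=0$, $b_h=1$, and
$b_t=16$. That formula pays $e$ the amount $4$ if she bids $0$, but $7$ if
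she bids $2$. Her threshold is $\tau_e=7$.
\end{example}

\begin{theorem}\label{thm:upper}
If each agent owns one element, then \MP{} is false-name-proof on every
class closed under subdivisions. Its frugality ratio on a set system with
$n$ elements is at most $2^{n-2}$.
\end{theorem}

\begin{proof}
An honest agent $e$ earns $\max(0,\tau_e-c_e)$. Suppose that she reports
$k\ge1$ pieces with arbitrary bids instead. If they lose, she earns $0$, so
suppose that they win. The sets avoiding a piece are those that avoided $e$,
and the sets containing it have grown by $k-1$ elements. By the formula for
$\tau$, each piece is paid at most $2^{1-k}\tau_e$. Hence $\tau_e\ge0$, and
by \eqref{eq:k} her profit is at most $\tau_e-c_e$.

Now let $b=\cv$ and $B=\max_e B_e$. For each winner $e$, let $S_e$ attain
the maximum defining $\tau_e$, so that
\[
  \tau_e-b_e\;=\;2^{1-|S_e|}\,\bigl(B_e-W(S_e)\bigr).
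\]
This is the length of the interval $[W(S_e),B_e)\subseteq[W(S^*),B)$,
counted with weight $2^{1-|S_e|}$. Suppose that a point lies in the
intervals of exactly $k\ge1$ winners. Any two of them, $e$ and $f$, satisfy
$W(S_e)<B_f$, which forces $f\in S_e$. So each of their sets $S_e$ has at
least $k$ elements, and by \eqref{eq:k} the total weight at this point is at
most $1$. The weighted lengths therefore sum to at most $B-W(S^*)$, and
\[
  p_{\MP}(\cv)\;\le\; b(S^*)+B-W(S^*)\;\le\; B .
\]
A set avoiding an element has at most $n-1$ members, so
$B\le2^{n-2}\lambda(\cv)\le2^{n-2}\nu(\cv)$ by Lemma~\ref{lem:nu}.
\end{proof}

\subsection{An Exponential Lower Bound}

A \emph{cut} is a set of elements that meets every feasible set. We make one
element of a minimum cut lose with a tiny bid, so that another element of
the cut must be hired at a high price.

\begin{theorem}\label{thm:lower}
Let $\C$ be a nonempty class of monopoly-free set systems closed under
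subdivisions, and let $\M$ be false-name-proof on $\C$ for agents owning one
element. There is a $\gamma>0$ such that, for all sufficiently large $n$,
the frugality ratio of $\M$ is at least $\gamma\cdot2^n$ on some set system
in $\C$ with $n$ elements.
\end{theorem}

\begin{proof}
Fix any $(E,\F)\in\C$, and let $m=|E|\le n$. Choose a cut $K$ of minimum
cardinality and an element $a\in K$. Let the elements of $K\setminus\{a\}$
bid $1$ and all others bid $0$. Let $P$ be any number larger than the
payment to $a$, and put $\varepsilon=2^{m-n}P$.

\emph{One piece is paid little.}
Subdivide $a$ into two pieces, both bidding $0$. An owner of $a$ with cost
$0$ cannot gain from this, so one piece is paid at most half of what $a$
was. The new system is in $\C$, so we can treat this piece as an agent and
subdivide it in turn. After $n-m$ steps we have a system with $n$ elements
in which some piece $a'$ of $a$ is paid less than $\varepsilon$.

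\emph{Another element is paid much.}
Raise the bid of $a'$ to $\varepsilon$. Then $a'$ loses, since otherwise an
owner with cost $0$ would gain by bidding $\varepsilon$. The winning set
thus contains no piece of $a$, so it contains some $f\in K\setminus\{a\}$,
who is paid at least $1$. Lower the bid of $f$ to $0$, and take the
resulting vector as the true costs $\cv$. As $f$ could obtain $1$ by bidding
$1$, she obtains at least $1$ by being honest. Hence $p_\M(\cv)\ge1$.

\emph{The benchmark is small.}
Under $\cv$, the piece $a'$ costs $\varepsilon$, the elements of
$K\setminus\{a,f\}$ cost $1$, and everything else is free. For every
$z\in E$, the set $(K\setminus\{a,f\})\cup\{z\}$ is smaller than $K$, so
some member of $\F$ avoids it. After subdivision, this member costs at most
$\varepsilon$, which shows that $\lambda(\cv)\le\varepsilon$. For $z=a$ it
costs $0$. So the cheapest set $S$ contains no piece of $a$, and $|S|<m$.

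By Lemma~\ref{lem:nu}, $\nu(\cv)\le|S|\,\varepsilon$, and the frugality
ratio is at least\footnote{No division by zero is involved: a feasible set
avoiding $f$ contains $a'$ or meets $K\setminus\{a,f\}$, so
$\nu(\cv)\ge\lambda(\cv)>0$.}
\begin{equation}\label{eq:lower}
  \frac{1}{|S|\,\varepsilon}\;=\;\frac{2^{n-m}}{|S|\,P}
  \;\ge\;\frac{2^{n-m}}{mP}.
\end{equation}
Neither $m$ nor $P$ depends on $n$.
\end{proof}

As in \cite{IKSY}, the constant may depend on $\C$ and $\M$. For path
auctions, the same proof gives the exact bound.

\begin{corollary}\label{cor:exact}
Suppose in addition that $\C$ contains the path auction on two parallel
edges, and that $\M$ pays losers nothing. For every $n\ge2$, the frugality
ratio of $\M$ is at least $2^{n-2}$ on some set system in $\C$ with $n$
elements. Thus \MP{} is worst-case optimal among such mechanisms.
\end{corollary}

\begin{proof}
Start from the two parallel edges, so that $m=2$ and $K=E$. Let $a$ be the
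edge that loses when both bid $1$. If she bids $0$ instead, she is paid at
most $1$, since otherwise an owner with cost $1$ would gain by bidding $0$.
So \eqref{eq:lower} holds for every $P>1$, with $|S|=1$.
\end{proof}

\begin{example}\label{ex:infinite}
Infinite costs are best avoided in the proof of Theorem~\ref{thm:lower}. Let
$\C$ consist of the path auction on two pairs of parallel edges in series,
together with its subdivisions. The construction in \cite{IKSY} subdivides
an edge of one pair and gives infinite cost to an edge of the other. The
partner of that edge cannot then be avoided at finite cost. By
Lemma~\ref{lem:nu} the benchmark is infinite, whereas the last step of that
proof needs it to be exponentially small.
\end{example}

\section{An Additive Penalty Mechanism with Reserve Cost}

We now let agents own any number of elements. As in \cite{IKSY}, the
auctioneer fixes a reserve cost $r\ge0$ and may decline to buy.

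\subsection{The \AP{} mechanism}

Let $w(S)$ be the number of identifiers with an element in $S$. The
mechanism \AP{} of \cite{IKSY} adds the penalty $(1-2^{1-w(S)})\,r$ to the
bid of $S$. It is convenient to subtract this sum from $r$, and to work with
the \emph{gain}
\[
  g(S)\;=\;2^{1-w(S)}\,r-b(S).
\]
Let $G$ be the largest of $0$ and the gains of all feasible sets, and define
$G_{-i}$ in the same way using only the sets that avoid $A^i$. In these
terms, \AP{} buys a set $S^*$ of maximum gain unless that gain is negative,
and pays each winning identifier $i$
\[
  p_i\;=\;b(S^*\cap A^i)+g(S^*)-G_{-i}.
\]
Losers are paid nothing.

\subsection{Analysis of \AP}

\begin{theorem}\label{thm:ap}
\AP{} is false-name-proof on every class closed under subdivisions, even if
agents own several elements. Its total payment is at most $r$.
\end{theorem}

\begin{proof}
Fix the reports of all agents but $i$, and let $w$, $g$, $G$, and $G_{-i}$
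refer to the honest report of $i$. That report earns her $G-G_{-i}\ge0$,
whether she wins or not.

Consider any other report, under which $k$ of her identifiers win with bids
totaling $y$. If $k=0$, she earns nothing, so let $k\ge1$. The winning set
arises from a feasible set $S$ of the honest system, and its reported gain
is
\[
  g'\;=\;2^{1-k}\cdot2^{1-w(S)}\,r-y-b(S\setminus A^i).
\]
Sets avoiding $A^i$ keep their gains and avoid all of her identifiers. So
the last term subtracted in each of her $k$ payments is at least
$G_{-i}\ge0$. By \eqref{eq:k}, she receives at most
\[
  y+kg'-G_{-i}\;\le\;2^{1-w(S)}\,r-b(S\setminus A^i)-G_{-i}.
\]
After her cost $c(S\cap A^i)$ is deducted, at most
$g(S)-G_{-i}\le G-G_{-i}$ remains.

Finally, if $w$ identifiers win, the payments sum to at most
$b(S^*)+w\,g(S^*)\le w\,2^{1-w}\,r\le r$.
\end{proof}

\section{Concluding remarks}

The $\Theta(2^n)$ bound has two elementary sources. Each split halves some
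agent's payment, and a minimum cut turns one underpaid agent into an
overpaid one. Conversely, the inequality $k\le2^{k-1}$ shows that halving
suffices, and bounds the total payments of both mechanisms.

Our arguments do not address the question, raised in \cite{IKSY}, of whether
a mechanism that always buys a team can be false-name-proof for agents with
several elements. It would also be interesting to determine the optimal
constant in Theorem~\ref{thm:lower} for classes that do not contain two
parallel edges.

\end{document}
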